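\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[centering,textwidth=15cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CutP}{\textnormal{\textsc{Cut}}}
\newcommand{\Bond}{\textnormal{\textsc{Bond}}}
\newcommand{\MC}{\textnormal{\textsc{MaxCut}}\xspace}
\newcommand{\ND}{\textnormal{\textsc{Diversion}}\xspace}
\newcommand{\PC}{\textnormal{\textsc{PreservingCut}}\xspace}
\newcommand{\MB}{\textnormal{\textsc{MinBond}$_2$}\xspace}
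\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fD}{\mathsf{D}}

\title{On Minimum Bonds Through Two Edges:\\ Weighted Network Diversion is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an undirected graph with non-negative edge weights, two nodes $s,t$ and an edge $f$, the network diversion problem asks for a cheapest edge set whose removal turns $f$ into a bridge between $s$ and $t$. Equivalently, it asks for a minimum bond through two prescribed edges. The problem is polynomial on planar graphs, while its complexity on general graphs has been open.

We prove that it is NP-complete for weights encoded in binary, even if the graph is subcubic and the two edges are adjacent. This also settles the complexity of the three-terminal connectivity preserving minimum cut problem of Duan and Xu. The proof is polyhedral: we show that every cut polytope is a projection of a face of a bond polytope that is obtained by prescribing two edges and minimizing positive weights. For $n$-node graphs this yields an extension complexity of $2^{\Omega(\sqrt n)}$ for the associated dominant, and it excludes running time $2^{o(\sqrt n)}$ under the Exponential Time Hypothesis. For adjacent edges we give an almost matching algorithm with running time $2^{\mathcal O(\sqrt n\log n)}$.
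\end{abstract}

\section{Introduction}

Finding a minimum $s$-$t$-cut is one of the basic tractable problems of combinatorial optimization. If $st$ is an edge, it amounts to finding a cheapest inclusion-wise minimal cut through this edge. The subject of this paper is the problem that arises when a second edge is prescribed.

Let $G=(V,E)$ be a connected undirected graph with non-negative integer edge weights $c$. A cut is a \emph{bond} if each of its two sides induces a connected subgraph. We denote by \MB the problem of finding a bond of minimum weight that contains two given edges $e$ and $f$. It has mostly been studied in the following two forms.
\begin{itemize}
\item \emph{Network diversion} (\ND). Given nodes $s,t$ and an edge $f$, find a cheapest $R\subseteq E$ such that $G-R$ contains an $s$-$t$-path and all such paths use $f$. This is \MB for $e=st$.
\item \emph{Three-terminal connectivity preserving minimum cut} (\PC). Given nodes $s,u,t$, find a cheapest $R\subseteq E$ such that some component of $G-R$ contains $s$ and $u$ but not $t$. This is \MB for the adjacent edges $e=st$ and $f=ut$.
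\end{itemize}
The decision versions ask for a solution of weight at most a given bound $K$.

\ND models an adversary who wants to force all traffic over one link. Curet introduced it for directed graphs, where it is NP-complete \cite{Cur01}. Cullenbine, Wood and Newman solved it in polynomial time on planar graphs with $s$ and $t$ on a common face \cite{CWN13}. For all undirected planar graphs, Bentert, Drange, Fomin, Golovach and Korhonen gave a randomized polynomial algorithm for unit weights \cite{BDFGK24}. Bentert, Drange, Fomin and Simonnes then gave an $\mathcal O(n\log n)$ algorithm for arbitrary weights \cite{BDFS25}. They record as open whether the problem is polynomial or NP-hard on general undirected graphs.

Duan and Xu solved \PC on planar graphs and left its complexity on general graphs open \cite{DX14}. Hardness is known for the variants with node cuts \cite{DX14} and with directed edges \cite{Dua26b}. For the problem itself, Duan recently obtained approximation factors $\mathcal O(\sqrt n)$ and $\mathcal O(\log n)$ \cite{Dua26a,Dua26c}.

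In matroid terms, \MB asks for a cheapest circuit through two elements of a cographic matroid. For graphic matroids this is a minimum cost flow problem \cite{Suu74}. For regular matroids and unit weights it is fixed-parameter tractable in the size of the circuit \cite{GKO12}. Parameterizing by the number of prescribed edges or terminals leads to W[1]-hard problems \cite{FGLS19,BDFGK24}, but these results do not give hardness for any fixed number of them.

We phrase our construction in terms of the \emph{bond polytope} $\Bond(G)$, studied by Chimani, Juhnke-Kubitzke and Nover \cite{CJN20} (see also \cite{KT26}). They compare it to the cut polytope $\CutP(G)$ and express the connectivity of the two sides by linear inequalities that hold for bonds but fail for general cuts. Their main example is the inequality of a \emph{non-interleaved} cycle. We consider the face of $\Bond(G)$ given by $x_e=x_f=1$. A single non-interleaved cycle through $e$ and $f$ makes \MB easy. In the absence of such a cycle, we use connectivity to derive a sequence of inequalities, each valid on the face defined by the previous ones. The last face projects onto an arbitrary cut polytope.

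\paragraph{Our contribution and organization of this paper.}
Section~\ref{sec:prelim} fixes notation and states the results that we use. In Section~\ref{sec:first} we relate the three problems to each other and to cycles through $e$ and $f$.

Section~\ref{sec:faces} contains the main construction. For each $k$ we give a positively weighted graph of size $\mathcal O(k^2)$ whose minimum bonds through two adjacent edges span a polytope that projects onto $\CutP(K_k)$.

In Section~\ref{sec:reduction} we deduce that \MB, \ND and \PC are NP-complete, even on subcubic graphs. This answers the above questions from \cite{BDFS25,DX14}. We also exclude running time $2^{o(\sqrt n)}$ under the Exponential Time Hypothesis (ETH), and we prove an unconditional lower bound for linear programming formulations.

In Section~\ref{sec:algo} we solve \PC on arbitrary graphs in time $2^{\mathcal O(\sqrt n\log n)}$. For adjacent edges, the lower bound is thus tight up to a logarithmic factor in the exponent.

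\paragraph{A note on the size of the weights.}
Weights are encoded in binary. Those in our reduction have $\mathcal O(\sqrt n\log n)$ bits, so we prove NP-completeness in the ordinary sense and not in the strong sense. The problems are defined with weights in \cite{BDFS25,DX14}. In \cite{BDFGK24} the question is posed for unit weights, and we do not decide this special case.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
All graphs are undirected and simple, $G=(V,E)$ is connected, and $n=|V|$. We write $[k]=\{1,\dots,k\}$. A graph is \emph{subcubic} if all degrees are at most $3$. For $S\subseteq V$, the cut $\delta(S)$ consists of the edges with exactly one end in $S$. The \emph{indicator} of a node with respect to $S$ is $1$ if the node lies in $S$ and $0$ otherwise. In exponential running times we suppress factors that are polynomial in the input length.

A cycle $C$ is \emph{interleaved} if it has nodes $v_1,v_2,v_3,v_4$ in this cyclic order such that $G-E(C)$ contains a $v_1$-$v_3$-path and a $v_2$-$v_4$-path without a common node \cite{CJN20}.

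Given a graph $H$ on $k$ nodes and an integer $\kappa$, \MC asks whether $H$ has a cut with at least $\kappa$ edges. The second part of the following statement is the standard consequence of the sparsification lemma and the linear-size reduction via not-all-equal satisfiability.

\begin{prop}[\cite{GJS76,IPZ01}]\label{prop:maxcut}
\MC is NP-complete. Unless the ETH fails, it cannot be solved in time $2^{o(k)}$.
\end{prop}

\paragraph{Polytopes.}
Let $x^\delta\in\{0,1\}^E$ denote the incidence vector of $\delta\subseteq E$. The polytopes $\CutP(G)$ and $\Bond(G)$ are the convex hulls of these vectors over all cuts and all bonds, respectively. For distinct edges $e,f$ we consider the face
\[
\Bond(G;e,f)=\Bond(G)\cap\{x_e=x_f=1\}.
\]
Its vertices correspond to the bonds \emph{through} $e$ and $f$, i.e., those containing both edges. As weights are non-negative, \MB is linear minimization over the \emph{dominant} $\Bond(G;e,f)+\R^E_{\geq0}$.

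\begin{prop}[{\cite[Lemma 6.2]{CJN20}}]\label{prop:cjn}
For a cycle $C\subseteq G$, the inequality $\sum_{g\in E(C)}x_g\leq2$ holds on $\Bond(G)$ exactly if $C$ is non-interleaved.
\end{prop}

The \emph{extension complexity} of a polyhedron $P$ is the least number of inequalities in a description of a polyhedron that has $P$ as an affine image. It does not increase when we pass to a face or to an affine image of $P$.

\begin{prop}[\cite{FMPTW15}]\label{prop:xc}
The extension complexity of $\CutP(K_k)$ is $2^{\Omega(k)}$.
\end{prop}

\section{First Properties and Non-Interleaved Cycles}\label{sec:first}

We first check that our three problems are related as claimed. The tool is the argument by which two interleaving paths are completed to a bond in \cite{CJN20}.

\begin{lem}[Completing to a bond]\label{lem:complete}
Let $X\subseteq V$, and let $P\subseteq X$ and $Q\subseteq V\setminus X$ be non-empty sets inducing connected subgraphs. Then $\delta(X)$ contains a bond that separates $P$ from $Q$. It can be found in linear time.
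\end{lem}
\begin{proof}
Let $P'$ be the node set of the component of $G[X]$ containing $P$, and let $Q'$ be that of the component of $G-P'$ containing $Q$. Then $\delta(Q')\subseteq\delta(P')\subseteq\delta(X)$. Since $G$ is connected, every component of $G-P'$ has a neighbor in $P'$. Hence $G-Q'$ is connected and $\delta(Q')$ is a bond.
\end{proof}

If one of the edges $st$ and $ut$ in the next statement is missing, it can be added with weight $0$ without changing the optimum of \ND or \PC.

\begin{prop}\label{prop:equiv}
Let $e=st$ and $f$ be distinct edges of $G$.
\begin{enumerate}[(i)]
\item \ND for $s,t,f$ has a solution of weight at most $K$ if and only if there is a bond through $e$ and $f$ of weight at most $K+c_f$.
\item If $f=ut$, then \PC for $s,u,t$ has a solution of weight at most $K$ if and only if there is a bond through $e$ and $f$ of weight at most $K$.
\end{enumerate}
\end{prop}
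\begin{proof}
Let $\delta$ be a bond through $e$ and $f$. Its sides are connected, and $s$ and $t$ lie on different sides. So $\delta\setminus\{f\}$ is a solution of \ND. If $f=ut$, then $u$ lies on the side of $s$, and $\delta$ is a solution of \PC.

Conversely, let $R$ be a solution of \ND. Then $s$ and $t$ lie in different components $P$ and $Q$ of $G-R-f$, and $f$ joins these components. Lemma~\ref{lem:complete} with $X=P$ gives a bond in $\delta(P)\subseteq R\cup\{f\}$ that separates $P$ from $Q$. It contains $e$ and $f$. For a solution $R$ of \PC, we apply the lemma to the component $X=P$ of $G-R$ containing $s$ and $u$, and to $Q=\{t\}$.
\end{proof}

Next, we sort the bonds through $e$ and $f$ by the cycles that they meet only twice.

\begin{prop}\label{prop:cycles}
Let $e$ and $f$ be distinct edges of $G$.
\begin{enumerate}[(i)]
\item For each bond $\delta$ through $e$ and $f$ there is a cycle $C$ with $\delta\cap E(C)=\{e,f\}$.
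\item Given a cycle $C$ through $e$ and $f$, a cheapest bond $\delta$ with $\delta\cap E(C)=\{e,f\}$ can be found by one minimum cut computation.
\item If $C$ is non-interleaved, this bond is an optimal solution of \MB.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), join the ends of $e$ and $f$ by a path within each side of $\delta$. The bonds in (ii) are those separating the two components of $C-\{e,f\}$. We compute a minimum cut between these components and apply Lemma~\ref{lem:complete}. In (iii), Proposition~\ref{prop:cjn} shows that every bond through $e$ and $f$ meets $C$ only in these two edges.
\end{proof}

So the difficulty of \MB lies in the choice of the cycle. We now construct graphs in which this choice consists of $k$ binary decisions.

\section{Constructing Faces from Faces}\label{sec:faces}

Fix $k\geq2$. Let $J=[k]\times\{0,1\}$ be the set of \emph{tracks}, and let $m=|J|=2k$. The graph $G_k$ has two nodes $s$ and $t$ and, for each $i\in[k]$, a \emph{choice layer} $L_i$ and a \emph{merge layer} $L_i'$:
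\begin{align*}
L_i&=\{a_i^0,a_i^1\}\cup\{y_{i,\ell}^0,\,y_{i,\ell}^1:\ell\in J\},\\
L_i'&=\{h_i^0,h_i^1\}\cup\{z_{i,\ell}^0,\,z_{i,\ell}^1:\ell\in J\}.
\end{align*}
We set $h_0^0=s$ and $u=h_k^0$. The prescribed edges are $e=st$ and $f=ut$. For $i\in[k]$ let $J_i=\{(j,\tau)\in J:j>i\}$, and for $\ell=(j,\tau)\in J_i$ let
\[
T_{i,\ell}=\begin{cases}
\{h_i^0,\ t,\ a_{i+1}^\tau\},&\text{if }j=i+1,\\
\{h_i^0,\ y_{i+1,\ell}^0,\ y_{i+1,\ell}^1\},&\text{if }j>i+1.
\end{cases}
\]
Writing $x(v,w)$ for the variable of the edge $vw$, we define the linear forms
\begin{align*}
\fA_i(x)&=\sum_{\sigma\in\{0,1\}}\Big((m-1)\,x(h_{i-1}^0,a_i^\sigma)+\sum_{\ell\in J}\big(x(a_i^\sigma,y_{i,\ell}^\sigma)+x(y_{i,\ell}^\sigma,t)\big)\Big),\\
\fB_i(x)&=(m-1)\big(x(a_i^0,t)+x(a_i^0,h_i^0)+2\,x(a_i^1,h_i^1)\big)\\
&\qquad+\sum_{\ell\in J}\big(x(h_i^0,z_{i,\ell}^0)+x(z_{i,\ell}^0,h_i^1)+x(h_i^1,z_{i,\ell}^1)+x(z_{i,\ell}^1,t)\big)
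\end{align*}
for $i\in[k]$ (see Figure~\ref{fig:stage}), and
\begin{align*}
\fC_i(x)&=\sum_{\ell\in J_i}\ \sum_{v\in T_{i,\ell}}\big(x(z_{i,\ell}^0,v)+x(z_{i,\ell}^1,v)\big),\\
\fD_i(x)&=\sum_{\ell\in J_i}\big(x(y_{i,\ell}^0,z_{i,\ell}^0)+x(y_{i,\ell}^1,z_{i,\ell}^1)+x(a_i^0,t)\big)
\end{align*}
for $i\in[k-1]$. The edges of $G_k$ are $e$, $f$, and all pairs that occur in at least one of these forms. Thus $G_k$ has $8k^2+4k+2$ nodes and $\mathcal O(k^2)$ edges. For a node set $S$ we abbreviate $\fA_i(x^{\delta(S)})$ by $\fA_i(S)$, and likewise for the other forms.

\begin{figure}
\centering
\begin{tikzpicture}[thick,
  v/.style={circle,draw,minimum size=9.5mm,inner sep=0pt,font=\footnotesize},
  tt/.style={rectangle,draw,minimum size=5mm,inner sep=0pt,font=\footnotesize},
  lab/.style={font=\scriptsize,sloped,above}]
\node[v] (p) at (-0.4,0) {$h_{i-1}^0$};
\node[v] (a0) at (2.5,1) {$a_i^0$};
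\node[v] (a1) at (2.5,-1) {$a_i^1$};
\node[v,fill=gray!25] (y0) at (2.5,2.5) {$y_{i,\ell}^0$};
\node[v,fill=gray!25] (y1) at (2.5,-2.5) {$y_{i,\ell}^1$};
\node[v] (h0) at (6.5,1) {$h_i^0$};
\node[v] (h1) at (6.5,-1) {$h_i^1$};
\node[v,fill=gray!25] (z0) at (8.1,0) {$z_{i,\ell}^0$};
\node[v,fill=gray!25] (z1) at (6.5,-2.5) {$z_{i,\ell}^1$};
\node[tt] (t0) at (0.9,2.5) {$t$};
\node[tt] (t1) at (0.9,-2.5) {$t$};
\node[tt] (t2) at (4.9,2.5) {$t$};
\node[tt] (t3) at (8.1,-2.5) {$t$};
\draw (p)--node[lab]{$m-1$}(a0);
\draw (p)--node[lab]{$m-1$}(a1);
\draw (a0)--node[lab]{$m-1$}(h0);
\draw (a1)--node[lab]{$2m-2$}(h1);
\draw (a0)--node[lab]{$m-1$}(t2);
\draw (a0)--(y0)--(t0);
\draw (a1)--(y1)--(t1);
\draw (h0)--(z0)--(h1)--(z1)--(t3);
\end{tikzpicture}
\caption{The edges of $\fA_i$ and $\fB_i$. Gray nodes occur once for each track, all squares are the node $t$, and unlabeled edges have coefficient $1$.}
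\label{fig:stage}
\end{figure}

Starting from $\Bond(G_k;e,f)$, we will minimize these forms one after the other, in the order
\begin{equation}\label{eq:order}
\fA_1,\fB_1,\fA_2,\fB_2,\dots,\fA_k,\fB_k,\quad \fC_{k-1},\fD_{k-1},\dots,\fC_1,\fD_1.
\end{equation}
The plan is as follows. The first part of the list runs from $s$ to $u$. It makes the side of $s$ pick one node $a_i^{b_i}$ in each choice layer, and it leaves one node per track and layer free. The second part runs backwards and copies the statement ``$b_j=\tau$'' along the track $(j,\tau)$ into all earlier layers. The obstacle is that a track could itself connect $s$ to $u$ and bypass the choices. The forms $\fA_i$ and $\fB_i$ make this more expensive than a proper choice. The asymmetry of the merge layer achieves this for both values of $b_i$.

Call $S\subseteq V(G_k)\setminus\{t\}$ \emph{feasible} if $s,u\in S$ and $\delta(S)$ is a bond. The feasible sets correspond bijectively to the bonds through $e$ and $f$. Each edge of $G_k-t$ lies within one member of the sequence $\{s\},L_1,L_1',\dots,L_k,L_k'$ or joins two consecutive members. Since a feasible set contains an $s$-$u$-path,
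\begin{equation}\label{eq:meet}
\text{every feasible set meets every layer.}
\end{equation}

\begin{defi}
A set $S\subseteq V(G_k)\setminus\{t\}$ with $s\in S$ is \emph{regular} with \emph{bits} $b\in\{0,1\}^k$ if the following hold for all $i\in[k]$.
\begin{itemize}
\item[(A$_i$)] $a_i^{b_i}\in S$, and the nodes $a_i^{1-b_i}$ and $y_{i,\ell}^{1-b_i}$ ($\ell\in J$) lie outside $S$.
\item[(B$_i$)] $h_i^0\in S$, and the nodes $h_i^1$ and $z_{i,\ell}^{1-b_i}$ ($\ell\in J$) all have indicator $b_i$.
\end{itemize}
The nodes $y_{i,\ell}^{b_i}$ and $z_{i,\ell}^{b_i}$ are unconstrained. We denote their indicators by $\eta_{i,\ell}$ and $\zeta_{i,\ell}$.
\end{defi}

\begin{lem}\label{lem:regular}
Every regular set is feasible.
\end{lem}
\begin{proof}
Let $S$ be regular. By (B$_k$) we have $u\in S$. For each $i$, the graph $G_k[S]$ contains the path $h_{i-1}^0,a_i^0,h_i^0$ if $b_i=0$. If $b_i=1$, it contains the paths $h_{i-1}^0,a_i^1,h_i^1,z_{i,\ell}^0,h_i^0$ for all $\ell\in J$. Each further node of $S$ is some $y_{i,\ell}^{b_i}$ or $z_{i,\ell}^{b_i}$, and so it is adjacent to $a_i^{b_i}$ or $h_i^{b_i}$. Hence $G_k[S]$ is connected.

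Now consider the nodes outside $S$. All nodes $y_{i,\ell}^\sigma$ and $z_{i,\ell}^1$ are adjacent to $t$. The node $a_i^{1-b_i}$ is adjacent to $y_{i,\ell}^{1-b_i}\notin S$. The nodes $h_i^1$ and $z_{i,\ell}^0$ can lie outside $S$ only if $b_i=0$. In that case $z_{i,\ell}^0$ is adjacent to $h_i^1\notin S$, which is adjacent to $z_{i,\ell}^1\notin S$. Hence $G_k-S$ is connected.
\end{proof}

\begin{ex}
Every cycle $C$ through $e$ and $f$ contains a node of $L_1$, say with upper index $\sigma$. A regular set with $b_1=1-\sigma$ contains $s$ and $u$ but not this node, so its bond meets $C$ in at least four edges. By Proposition~\ref{prop:cjn}, all cycles through $e$ and $f$ in $G_k$ are interleaved.\hfill$\blacktriangleleft$
\end{ex}

The next two lemmas turn \eqref{eq:meet} into linear inequalities.

\begin{lem}[Choosing]\label{lem:choice}
Let $S$ be feasible and $h_{i-1}^0\in S$. Then $\fA_i(S)\geq2m-1$. Equality holds if and only if \textnormal{(A$_i$)} holds for some $b_i\in\{0,1\}$.
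\end{lem}
\begin{proof}
Consider the summand of $\fA_i(S)$ with index $\sigma$. If $a_i^\sigma\in S$, the edge $h_{i-1}^0a_i^\sigma$ is not cut, and each path $a_i^\sigma,y_{i,\ell}^\sigma,t$ has exactly one cut edge. So the summand equals $(m-1)+1$. If $a_i^\sigma\notin S$, it equals $(m-1)+2\,|\{\ell:y_{i,\ell}^\sigma\in S\}|$. By \eqref{eq:meet}, at least one of the two summands exceeds $m-1$. Their sum is $2m-1$ exactly if one equals $m$ and the other equals $m-1$, which is (A$_i$).
\end{proof}

\begin{lem}[Merging]\label{lem:merge}
Let $S$ be feasible and satisfy \textnormal{(A$_i$)} with bit $b_i$. Then $\fB_i(S)\geq2m-1$. Equality holds if and only if \textnormal{(B$_i$)} holds with the same bit.
\end{lem}
\begin{proof}
Let $\theta_0$ and $\theta_1$ be the indicators of $h_i^0$ and $h_i^1$. The first line in the definition of $\fB_i$ contributes $(m-1)(2-\theta_0+2\theta_1)$ if $b_i=0$, and $(m-1)(2+\theta_0-2\theta_1)$ if $b_i=1$. The second line counts the cut edges on the $m$ paths $h_i^0,z_{i,\ell}^0,h_i^1,z_{i,\ell}^1,t$.

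If $\theta_0=1$, each of these paths has at least one cut edge. If $(\theta_0,\theta_1)=(0,1)$, each has at least two. If $\theta_0=\theta_1=0$, then $S$ contains some $z_{i,\ell}^\sigma$ by \eqref{eq:meet}, and the path through this node has at least two cut edges. We obtain the following lower bounds on $\fB_i(S)$.
\[
\begin{array}{c|cccc}
(\theta_0,\theta_1)&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
b_i=0&2m&2m-1&6m-4&4m-3\\
b_i=1&2m&4m-3&2m&2m-1
\end{array}
\]
As $m\geq2$, this proves the inequality. Equality holds exactly if $(\theta_0,\theta_1)=(1,b_i)$ and each path has exactly one cut edge. For $b_i=0$, the last condition says that no $z_{i,\ell}^1$ lies in $S$. For $b_i=1$, it says that all $z_{i,\ell}^0$ lie in $S$. This is (B$_i$).
\end{proof}

We turn to the second part of \eqref{eq:order}. For a regular set with bits $b$ and a track $\ell=(j,\tau)$, let $\xi_\ell$ be the indicator of $a_j^\tau$. Thus $\xi_\ell=1$ if and only if $b_j=\tau$.

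\begin{defi}
A regular set is \emph{consistent} if the following hold for all $i\in[k-1]$.
\begin{itemize}
\item[(C$_i$)] $\zeta_{i,\ell}=\xi_\ell$ for all $\ell\in J_i$.
\item[(D$_i$)] $\eta_{i,\ell}=\xi_\ell$ for all $\ell\in J_i$.
\end{itemize}
\end{defi}

Since $\eta$ and $\zeta$ can be chosen freely, every $b\in\{0,1\}^k$ is the bit vector of a consistent set. As $J_k=\emptyset$, we regard (D$_k$) as true.

\begin{lem}[Copying]\label{lem:copy}
Let $S$ be regular and $i\in[k-1]$.
\begin{enumerate}[(i)]
\item If \textnormal{(D$_{i+1}$)} holds, then $\fC_i(S)\geq5(k-i)$, with equality if and only if \textnormal{(C$_i$)} holds.
\item If \textnormal{(C$_i$)} holds, then $\fD_i(S)\geq2(k-i)$, with equality if and only if \textnormal{(D$_i$)} holds.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $\ell=(j,\tau)\in J_i$. The three nodes of $T_{i,\ell}$ have the indicators $1$, $0$ and $\xi_\ell$ in some order. For $j=i+1$ this is the definition of $\xi_\ell$, and for $j>i+1$ it follows from (A$_{i+1}$) and (D$_{i+1}$). So a node with indicator $\omega$ that is joined to these three nodes sends $1+|\omega-\xi_\ell|$ cut edges to them. The nodes $z_{i,\ell}^{b_i}$ and $z_{i,\ell}^{1-b_i}$ have the indicators $\zeta_{i,\ell}$ and $b_i$. Therefore
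\[
\fC_i(S)=\sum_{\ell\in J_i}\big(2+|b_i-\xi_\ell|+|\zeta_{i,\ell}-\xi_\ell|\big).
\]
For each $j>i$, exactly one of $\xi_{(j,0)}$ and $\xi_{(j,1)}$ differs from $b_i$. With $|J_i|=2(k-i)$ we get $\fC_i(S)=5(k-i)+\sum_{\ell\in J_i}|\zeta_{i,\ell}-\xi_\ell|$.

For (ii), consider the summand of $\fD_i(S)$ with index $\ell$. The edge $y_{i,\ell}^{1-b_i}z_{i,\ell}^{1-b_i}$ contributes $b_i$, and the edge $a_i^0t$ contributes $1-b_i$. By (C$_i$), the edge $y_{i,\ell}^{b_i}z_{i,\ell}^{b_i}$ contributes $|\eta_{i,\ell}-\xi_\ell|$. Hence $\fD_i(S)=2(k-i)+\sum_{\ell\in J_i}|\eta_{i,\ell}-\xi_\ell|$.
\end{proof}

We can now combine the forms into a single weight vector. Identify the nodes of $K_k$ with $[k]$, and define the affine map $\pi\colon\R^{E(G_k)}\to\R^{E(K_k)}$ by
\[
\pi(x)_{ij}=1-x\big(y_{i,(j,0)}^0,t\big)-x\big(y_{i,(j,1)}^1,t\big)\qquad(1\leq i<j\leq k).
\]

\begin{thm}\label{thm:face}
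There are positive integer edge weights $c$ on $G_k$, smaller than $(16k)^{4k}$ and computable in time polynomial in $k$, with the following properties.
\begin{enumerate}[(i)]
\item The minimum weight bonds through $e$ and $f$ are the cuts $\delta(S)$ of the consistent sets $S$.
\item If $S$ is consistent with bits $b$, then $\pi(x^{\delta(S)})_{ij}=|b_i-b_j|$ for all $i<j$.
\end{enumerate}
In particular, $\pi$ maps the face of $\Bond(G_k;e,f)$ that minimizes $c$ onto $\CutP(K_k)$.
\end{thm}
\begin{proof}
Let $\mathsf F_1,\dots,\mathsf F_r$ be the list \eqref{eq:order}, where $r=4k-2$. Each form has non-negative integer coefficients, and their sum is at most $8m-4$. Set $M=8m=16k$ and define $c$ by
\[
c^\mathsf{T}x=x_e+x_f+\sum_{p=1}^rM^{r-p}\,\mathsf F_p(x).
\]
Every edge gets a positive weight smaller than $M^r$. For feasible $S$, the numbers $\mathsf F_1(S),\dots,\mathsf F_r(S)$ are the digits of $c^\mathsf{T}x^{\delta(S)}-2$ in base $M$. Let $\mathcal S_0$ be the family of feasible sets, and let $\mathcal S_p$ consist of the members of $\mathcal S_{p-1}$ that minimize $\mathsf F_p$. Then $\mathcal S_r$ is the family of feasible sets of minimum weight.

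We claim that $\mathcal S_p$ consists of the feasible sets satisfying the first $p$ of the conditions
\[
(\mathrm A_1),(\mathrm B_1),\dots,(\mathrm A_k),(\mathrm B_k),\quad(\mathrm C_{k-1}),(\mathrm D_{k-1}),\dots,(\mathrm C_1),(\mathrm D_1).
\]
Assume this for $p-1$. Then all members of $\mathcal S_{p-1}$ satisfy the hypothesis of the statement on $\mathsf F_p$ in Lemma~\ref{lem:choice}, \ref{lem:merge} or~\ref{lem:copy}. Here we use that $h_0^0=s$, that (B$_{i-1}$) includes $h_{i-1}^0\in S$, and that the members of $\mathcal S_{2k}$ are regular. That statement gives a lower bound on $\mathsf F_p(S)$ that does not depend on $S$ and is attained exactly if the $p$-th condition holds. Consistent sets lie in $\mathcal S_{p-1}$ by Lemma~\ref{lem:regular} and satisfy this condition, so the bound is the minimum. This proves the claim, and the case $p=r$ is (i).

Now let $S$ be consistent and $i<j$. By (A$_i$) and (D$_i$), the node $y_{i,(j,\sigma)}^\sigma$ lies in $S$ if and only if $b_i=b_j=\sigma$. This gives (ii). Since all bit vectors occur, the images of the vertices of the minimizing face are exactly the incidence vectors of the cuts of $K_k$.
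\end{proof}

\section{Reduction from MaxCut}\label{sec:reduction}

A small perturbation of the weights in Theorem~\ref{thm:face} yields our main result.

\begin{thm}\label{thm:hard}
\MB, \ND and \PC are NP-complete. Unless the ETH fails, none of them can be solved in time $2^{o(\sqrt n)}$. Both statements hold for subcubic graphs with positive weights and, in the case of \MB, for adjacent edges $e$ and $f$.
\end{thm}
\begin{proof}
The problems are in NP, with the edge set as a certificate. By Proposition~\ref{prop:equiv} it suffices to prove the lower bounds for \MB with adjacent edges.

Let $(H,\kappa)$ be an instance of \MC with $V(H)=[k]$ and $N$ edges. We may assume $k\geq2$ and $0\leq\kappa\leq N$. Take $G_k$ and $c$ from Theorem~\ref{thm:face}, and let $c^*$ be the minimum weight of a bond through $e$ and $f$. We compute $c^*$ by evaluating $c$ on one consistent set. Define weights $\bar c$ and a bound $K$ by
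\[
\bar c^{\,\mathsf{T}}x=(N+1)\,c^\mathsf{T}x+\sum_{ij\in E(H)}\big(1-\pi(x)_{ij}\big),\qquad K=(N+1)c^*+N-\kappa.
\]
Each term $1-\pi(x)_{ij}$ is a sum of two edge variables. So $\bar c$ is a positive integer vector, and its entries have $\mathcal O(k\log k)$ bits.

Let $S$ be feasible. If $S$ is not consistent, the $\bar c$-weight of $\delta(S)$ is at least $(N+1)(c^*+1)>K$. If $S$ is consistent with bits $b$, this weight is
\[
(N+1)c^*+N-\sum_{ij\in E(H)}|b_i-b_j|.
\]
All bit vectors occur. Hence there is a bond through $e$ and $f$ of weight at most $K$ if and only if $H$ has a cut with at least $\kappa$ edges.

It remains to reduce the degrees, which we do by node splitting. Replace each node of degree $d\geq4$ by a path on $d-2$ nodes whose edges have weight $K+1$. Attach two of the old edges to each end of the path and one to each inner node. On the path replacing $t$, attach $e$ and $f$ to the same end. The new graph is subcubic, and $e$ and $f$ are still adjacent. A bond of weight at most $K$ contains no path edge. Contracting the paths shows that the bonds without path edges are exactly the bonds of $G_k$ (cf.\ \cite[Observation 3.6]{CJN20}). So the answer is unchanged.

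The new graph has $n=\mathcal O(k^2)$ nodes and is constructed in polynomial time. Both statements now follow from Proposition~\ref{prop:maxcut}.
\end{proof}

The non-empty bonds of a connected graph are the circuits of its cographic matroid. We obtain:

\begin{cor}
Finding a circuit of minimum weight through two given elements is NP-hard for cographic matroids with positive weights, and hence for regular matroids.
\end{cor}

We close this section with a consequence that needs no complexity assumption. If only one edge $st$ is prescribed, the corresponding dominant is that of the $s$-$t$-cuts, by Lemma~\ref{lem:complete}. The dual of the maximum flow problem describes it with $\mathcal O(|E|)$ inequalities, using node potentials as additional variables. For two edges there is no description of polynomial size.

\begin{thm}
The dominant of $\Bond(G_k;e,f)$ has extension complexity $2^{\Omega(\sqrt n)}$, where $n=|V(G_k)|$.
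\end{thm}
\begin{proof}
All entries of the vector $c$ from Theorem~\ref{thm:face} are positive. Hence the face of the dominant that minimizes $c$ equals the face of $\Bond(G_k;e,f)$ that minimizes $c$. This face has $\CutP(K_k)$ as an affine image, and Proposition~\ref{prop:xc} applies with $k=\Theta(\sqrt n)$.
\end{proof}

\section{Adjacent Edges in Subexponential Time}\label{sec:algo}

Our reduction has quadratic size, because the tracks have to pass through the layers one by one. We now show that for adjacent edges this loss is essentially unavoidable under the ETH. By Proposition~\ref{prop:equiv} we may consider \PC.

Let $d(S)$ be the weight of $\delta(S)$. Recall that $d(S\cap T)+d(S\cup T)\leq d(S)+d(T)$. Call $S\subseteq V\setminus\{t\}$ \emph{admissible} if $G[S]$ contains an $s$-$u$-path. \PC asks for an admissible set that minimizes $d$, and we call such a set \emph{optimal}. For $X\subseteq V\setminus\{t\}$ let
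\[
\varphi(X)=\min\{d(T):X\subseteq T\subseteq V\setminus\{t\}\}.
\]
This function is monotone, and one minimum cut computation gives its value and a minimizer. As in Proposition~\ref{prop:cycles}, our task is to find an $s$-$u$-path in $G-t$ whose node set minimizes $\varphi$. Such a formulation is also used in \cite{Dua26b}. Taking the union and the intersection of minimizers for $X$ and $Y$ gives
\begin{equation}\label{eq:submod}
\varphi(X\cup Y)-\varphi(X)\leq\varphi(Y)-\varphi(Z)\qquad\text{whenever }Z\subseteq X\cap Y.
\end{equation}
This inequality is tight at the separators of an optimal set, even though these need not separate $G$.

\begin{lem}\label{lem:split}
Let $S=S_1\cup S_2$ be optimal and $Z=S_1\cap S_2$. Assume that no edge joins $S_1\setminus Z$ to $S_2\setminus Z$. If $Z\subseteq X\subseteq S_1$ and $Z\subseteq Y\subseteq S_2$, then \eqref{eq:submod} holds with equality.
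\end{lem}
\begin{proof}
For each $T\subseteq V\setminus\{t\}$ the set $S\cup T$ is admissible, and so
\[
d(S\cap T)\leq d(T)+d(S)-d(S\cup T)\leq d(T).
\]
Hence we can choose a minimizer $T$ for $X\cup Y$ and a minimizer $U$ for $Z$ within $S$. Set
\[
T'=(T\cap S_1)\cup(U\cap S_2),\qquad U'=(U\cap S_1)\cup(T\cap S_2).
\]
All four sets contain $Z$. So the pair $(T',U')$ agrees with $(T,U)$ on $S_1\cup(V\setminus S)$, and it agrees with $(U,T)$ on $S_2\cup(V\setminus S)$. Every edge lies within one of these two node sets. Thus $d(T')+d(U')=d(T)+d(U)$. Since $X\subseteq T'$ and $Y\subseteq U'$, we get $\varphi(X)+\varphi(Y)\leq\varphi(X\cup Y)+\varphi(Z)$.
\end{proof}

We find small separators among breadth-first layers, as in the separator theorem of Lipton and Tarjan \cite{LT79}. Here the layers are those of the unknown optimal set.

\begin{thm}\label{thm:algo}
\PC, and hence \MB for adjacent edges, can be solved in time $2^{\mathcal O(\sqrt n\log n)}$ for arbitrary graphs and non-negative weights.
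\end{thm}
\begin{proof}
We may assume that $G-t$ contains an $s$-$u$-path. Let $q=\lceil\sqrt n\,\rceil$. We build a directed multigraph whose nodes are the pairs $(Z,p)$ with $p\in Z\subseteq V\setminus\{t\}$ and $|Z|\leq q$. For any two nodes $(Z,p)$ and $(Z',p')$ and each $p$-$p'$-path $P$ in $G-t$ with at most $q$ edges, we add an arc from $(Z,p)$ to $(Z',p')$ of length
\[
\varphi\big(Z\cup V(P)\cup Z'\big)-\varphi(Z)\geq0.
\]
There are $n^{\mathcal O(q)}$ nodes and arcs. So we can find a shortest walk from $(\{s\},s)$ to $(\{u\},u)$ within the claimed time.

Consider any such walk $(Z_0,p_0),\dots,(Z_r,p_r)$ of length $\lambda$, with associated paths $P_1,\dots,P_r$. Set $Y_j=Z_{j-1}\cup V(P_j)\cup Z_j$, as well as $X_0=\{s\}$ and $X_j=X_{j-1}\cup Y_j$. Then $Z_{j-1}\subseteq X_{j-1}\cap Y_j$, and \eqref{eq:submod} gives
\begin{equation}\label{eq:step}
\varphi(X_j)-\varphi(X_{j-1})\leq\varphi(Y_j)-\varphi(Z_{j-1})\qquad(j\in[r]).
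\end{equation}
Summing up, we get $\varphi(X_r)\leq\varphi(\{s\})+\lambda$. As $X_r$ contains an $s$-$u$-path, a minimizer for $X_r$ is an admissible set of value at most $\varphi(\{s\})+\lambda$. The algorithm returns this set for a shortest walk.

It remains to find a walk for which $\varphi(\{s\})+\lambda$ is at most the optimum. Let $S$ be optimal. Passing to the component of $s$, we may assume that $G[S]$ is connected. Let $N_i$ be the set of nodes at distance $i$ from $s$ in $G[S]$, and let $v_0,\dots,v_\rho$ be a shortest $s$-$u$-path in $G[S]$. Let $0=i_0<\dots<i_{r-1}$ be the indices $i<\rho$ with $|N_i|\leq q$, and let $i_r=\rho$. At most $q-1$ of the sets $N_i$ have more than $q$ nodes, so $i_j-i_{j-1}\leq q$ for all $j\in[r]$. We therefore obtain a walk by setting $Z_j=N_{i_j}$ for $j<r$, $Z_r=\{u\}$, $p_j=v_{i_j}$, and $P_j=v_{i_{j-1}},\dots,v_{i_j}$.

For $j\in[r]$, let $S_1=\bigcup_{i\leq i_{j-1}}N_i$ and $S_2=\bigcup_{i\geq i_{j-1}}N_i$. These sets intersect in $Z_{j-1}$, and no edge joins $S_1\setminus Z_{j-1}$ to $S_2\setminus Z_{j-1}$. Moreover, $X_{j-1}\subseteq S_1$ and $Y_j\subseteq S_2$. By Lemma~\ref{lem:split}, \eqref{eq:step} holds with equality. Since $X_r\subseteq S$, this walk satisfies $\varphi(\{s\})+\lambda=\varphi(X_r)\leq d(S)$.
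\end{proof}

\section{Conclusion}

Prescribing one edge of a minimum bond gives the minimum $s$-$t$-cut problem. We have shown that with a second edge the optimal bonds can encode the cut polytope of any complete graph. As a result, weighted network diversion and the three-terminal connectivity preserving minimum cut problem are NP-complete on undirected graphs. For the latter problem, the best possible running time is $2^{n^{1/2+o(1)}}$, assuming the ETH.

Each step in our chain of faces uses a new scale of weights. The construction therefore leaves the unweighted question of \cite{BDFGK24} open.

\begin{question}
Can \MB be solved in polynomial time if all weights are $1$?
\end{question}

In Section~\ref{sec:algo} only one side of the cut has to contain a path. For disjoint edges both sides do, and the union of two solutions need not be a solution.

\begin{question}
Can \MB be solved in time $2^{n^{1/2+o(1)}}$ for arbitrary weights and arbitrary edges $e$ and $f$?
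\end{question}

{\footnotesize
\begin{thebibliography}{FMPTW15}

\bibitem[BDFGK24]{BDFGK24}
M.~Bentert, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and T.~Korhonen.
Two-sets cut-uncut on planar graphs.
In \emph{Proc.\ ICALP}, 2024. arXiv:2305.01314.

\bibitem[BDFS25]{BDFS25}
M.~Bentert, P.~G. Drange, F.~V. Fomin, and S.~Simonnes.
Planar network diversion.
In \emph{Proc.\ SEA}, LIPIcs 338, article 6, 2025. arXiv:2502.16714.

\bibitem[CJN20]{CJN20}
M.~Chimani, M.~Juhnke-Kubitzke, and A.~Nover.
On the bond polytope.
arXiv preprint, December 2020.

\bibitem[Cur01]{Cur01}
N.~D. Curet.
The network diversion problem.
\emph{Military Operations Research}, 6(2), 2001.

\bibitem[CWN13]{CWN13}
C.~A. Cullenbine, R.~K. Wood, and A.~M. Newman.
Theoretical and computational advances for network diversion.
\emph{Networks}, 62(3), 2013.

\bibitem[Dua26a]{Dua26a}
Q.~Duan.
A polynomial-time $O(\sqrt n)$-approximation for undirected three-terminal reachability-preserving minimum edge cut.
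arXiv:2606.11483, 2026.

\bibitem[Dua26b]{Dua26b}
Q.~Duan.
Directed reachability-preserving minimum edge cut: approximation and planar hardness.
arXiv:2606.18225, 2026.

\bibitem[Dua26c]{Dua26c}
Q.~Duan.
An $O(\log n)$-approximation for three-terminal reachability-preserving minimum edge cut.
arXiv:2607.20114, 2026.

\bibitem[DX14]{DX14}
Q.~Duan and J.~Xu.
On the connectivity preserving minimum cut problem.
\emph{J.\ Comput.\ Syst.\ Sci.}, 80(4), 2014. arXiv:1309.6689.

\bibitem[FGLS19]{FGLS19}
F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, and S.~Saurabh.
Spanning circuits in regular matroids.
\emph{ACM Trans.\ Algorithms}, 15(4), 2019.

\bibitem[FMPTW15]{FMPTW15}
S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary, and R.~de Wolf.
Exponential lower bounds for polytopes in combinatorial optimization.
\emph{J.\ ACM}, 62(2), 2015.

\bibitem[GJS76]{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
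Some simplified NP-complete graph problems.
\emph{Theor.\ Comput.\ Sci.}, 1(3), 1976.

\bibitem[GKO12]{GKO12}
T.~Gaven\v{c}iak, D.~Kr\'al', and S.~Oum.
Deciding first order properties of matroids.
In \emph{Proc.\ ICALP}, 2012.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J.\ Comput.\ Syst.\ Sci.}, 63(4), 2001.

\bibitem[KT26]{KT26}
P.~Kolman and H.~R. Tiwary.
Bond polytope under vertex- and edge-sums.
arXiv:2601.11119, 2026.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J.\ Appl.\ Math.}, 36(2), 1979.

\bibitem[Suu74]{Suu74}
J.~W. Suurballe.
Disjoint paths in a network.
\emph{Networks}, 4(2), 1974.

\end{thebibliography}
}

\end{document}
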